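\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathcal{P}}
\begin{document}
\title{Ruderman-Kittel decay and the Stoner threshold on the octagonal tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a two-sided form of the inverse-square Ruderman-Kittel law for the hopping model on the octagonal tiling. Let $\rho_i$ be the absolutely continuous local density of states at a site $i$. For almost every Fermi energy, the envelope of the nonlocal susceptibility, summed over a disc of radius $R$ about $i$, is at most $(2\rho_i+o(1))\log R$. Along a sequence of radii it is at least $(\rho_i-o(1))\sqrt{2\log R}$. The decay exponent is therefore exactly two wherever $\rho_i>0$. The modulus of the susceptibility itself, averaged over an energy window, is not summable if the window contains continuous spectrum, singular or not. Corresponding results hold for every real finite-range Hamiltonian in any dimension. Finally, we include an onsite repulsion. At almost every filling of the tiling, either the Stoner threshold vanishes or the exponent is exactly two on a positive fraction of the sites.
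\end{abstract}

\vskip 1cm
This paper concerns the range of the Ruderman-Kittel (RKKY) interaction between two moments in a quasicrystal. In a crystalline metal of dimension $d$ the $1/r^d$ law comes from the Fermi surface, which a quasiperiodic tiling does not have. Jagannathan \cite{jag} nevertheless found an inverse-square envelope on the octagonal tiling, along a path of 19 sites in a 1393-site approximant, and read it as a sign of metallic behavior. That work also reported a Stoner threshold $U_c$ between about $0.5$ and $1$.

Later studies of quasicrystals are numerical or heuristic. Roche and Mayou \cite{rm} found the same power on a two-dimensional Fibonacci lattice and gave a scaling argument for it. Thiem and Chalker \cite{tc} found that it describes the average coupling only in some cases, and that individual couplings can be much larger (see also \cite{aba}). For weakly disordered metals, the survival of the $1/r^d$ law in a fixed sample is known from perturbative arguments \cite{dis}. Rigorous locality estimates for tight-binding models are available at positive temperature or in the presence of a gap \cite{loc}. We know of no proof of an upper or a lower power law for a gapless two-dimensional quasicrystal at zero temperature.

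We first derive two estimates on the Green's function in terms of the local density of states. We then define the envelope of the nonlocal susceptibility and bound it from both sides (Theorem \ref{main}). The lower bound is the main point: no assumption is made on the wavefunctions or on transport, yet cancellations cannot make the envelope summable. Next we treat the susceptibility itself, including the case of singular continuous spectrum (Theorem \ref{mean}). Last, we show that a nonzero Stoner threshold implies the inverse-square law (Theorem \ref{stoner}).

We do not determine the spectral type of the octagonal tiling. The theorems hold whatever it is, but the lower bounds have content only where the spectrum has a continuous part. The bounds concern sums over sites, so they leave room for the exceptional pairs seen in \cite{tc}.

\medskip
The model has hopping $t=1$ along the unit edges of the infinite tiling. Until we come to interactions, only the following properties are used. The sites lie in $\mathbb R^d$, with at most $C_0R^d$ of them in any ball of radius $R\ge1$. The Hamiltonian $H$ is real, symmetric and of finite range, with bounded entries. Thus
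\[
b=\sup_j\sum_k|H_{jk}|\,r_{jk}
\]
is finite, where $r_{jk}$ is the distance between the sites. For the tiling, $d=2$ and $b=8$. We fix a site $i$ and write $B_R=\{j:r_{ij}\le R\}$.

Let $\Pi$ be the spectral resolution of $H$. The measures $m_j(dE)=\langle j|\Pi(dE)|i\rangle$ are real, and $\nu=m_i$ is the local density of states (LDOS). For $z=x+\I y$ with $y>0$, put
\[
G_{ij}(z)=\int\frac{m_j(dE)}{z-E},\qquad
\Po[\sigma](z)=\frac1\pi\int\frac{y\,\sigma(dE)}{|z-E|^2},\qquad
\rho_i(z)=\Po[\nu](z).
\]
For almost every real $\mu$, the limit $\rho_i(\mu)$ of $\rho_i(\mu+\I y)$ as $y\to0$ exists and is the density of the absolutely continuous part of $\nu$. ``Almost every energy'' always refers to Lebesgue measure. We have $\rho_i(z)\le1/\pi y$, and the Ward identity
\begin{equation}\label{ward}
\sum_j|G_{ij}(z)|^2=\pi\rho_i(z)/y .
\end{equation}

The next lemma locates this weight. It lies inside $B_R$ when $y\gg1/R$, and at most energies it lies outside when $y\ll R^{-d}$. These are stationary counterparts of the ballistic bound and of Guarneri's bound \cite{gua} on the spreading of wave packets.

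\begin{lemma}\label{green}
For $R\ge1$,
\begin{equation}\label{tail}
\sum_{j\notin B_R}|G_{ij}(z)|^2\le\Big(\frac{b}{Ry}\Big)^2\,\frac{\pi\rho_i(z)}{y}.
\end{equation}
Moreover, $Q_R(x)=\sup_{y>0}\sum_{j\in B_R}|G_{ij}(x+\I y)|^2$ satisfies, for all $t>0$,
\begin{equation}\label{weak}
|\{x:Q_R(x)>t\}|\le C_1\,(R^d/t)^{1/2},
\end{equation}
where $C_1$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Let $X$ multiply the amplitude at $j$ by $\min(r_{ij},R)$, and let $g=(z-H)^{-1}|i\rangle$. The Schur test gives $\|[X,H]\|\le b$. Since $X|i\rangle=0$, we have $(z-H)Xg=[X,H]g$, and hence $\|Xg\|\le(b/y)\|g\|$. With (\ref{ward}) this gives (\ref{tail}).

For (\ref{weak}) we use Kolmogorov's weak-type inequality in its maximal form \cite{gar}. It states that there is an absolute constant $C$ such that, for every finite real measure $\sigma$,
\[
\Big|\Big\{x:\ \sup_{y>0}\Big|\int\frac{\sigma(dE)}{x+\I y-E}\Big|>s\Big\}\Big|\le\frac{C\|\sigma\|}{s}.
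\]
Take independent random signs $\epsilon_j$ and put $S(z)=\sum_{j\in B_R}\epsilon_jG_{ij}(z)$. This is the Cauchy transform of $\sum_{j\in B_R}\epsilon_jm_j$. By the Cauchy-Schwarz inequality that measure has total variation at most $|B_R|^{1/2}$.

If $Q_R(x)>t$, choose $y$ with $\E|S(x+\I y)|^2>t$. Since $\E|S|^4\le3(\E|S|^2)^2$, the Paley-Zygmund inequality gives $|S(x+\I y)|^2>t/2$ with probability at least $1/12$. Integrating over $x$ and using Fubini's theorem, we find
\[
\tfrac1{12}\,|\{Q_R>t\}|\le C\,(2|B_R|/t)^{1/2}. \qedhere
\]
\end{proof}

\medskip
We come now to the susceptibility. At Fermi energy $\mu$ and zero temperature it is
\begin{equation}\label{chi}
\chi_{ij}(\mu)=2\iint_{E<\mu<E'}\frac{m_j(dE)\,m_j(dE')}{E'-E}.
\end{equation}
This is the susceptibility per spin, one half of the quantity in Eq.~(2) of \cite{jag}.

Let $\sigma_j$ be the image of $m_j(dE)\,m_j(dE')\,ds$, with $0\le s\le1$, under the map $(E,E',s)\mapsto sE+(1-s)E'$. This construction is familiar from the second-order spectral shift function \cite{kop}. Separating the pairs $E\ne E'$ from the pairs $E=E'$ gives
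\begin{equation}\label{split}
\sigma_j=\chi_{ij}(\mu)\,d\mu+\kappa_j,\qquad
\kappa_j=\sum_E m_j(\{E\})^2\,\delta_E .
\end{equation}
In particular (\ref{chi}) converges absolutely for almost every $\mu$ and is integrable. The Curie terms $\kappa_j$ are positive, and their sum over $j$ is the pure point part $\nu_{pp}$ of $\nu$.

The identity $1/uv=\int_0^1(su+(1-s)v)^{-2}ds$ gives $G_{ij}(z)^2=\int(z-E)^{-2}\sigma_j(dE)$. We may therefore define an analytic function on the upper half plane by either of the formulas
\begin{equation}\label{K}
K_j(z)=-\frac1\pi\int_0^\infty G_{ij}(z+\I s)^2\,ds=\frac{\I}{\pi}\int\frac{\sigma_j(dE)}{z-E}.
\end{equation}
Its real part
\[
\chi_{ij}(\mu,\eta):=\mathrm{Re}\,K_j(\mu+\I\eta)=\Po[\sigma_j](\mu+\I\eta)
\]
is the susceptibility with a level broadening $\eta$. By Fatou's theorem it tends to $\chi_{ij}(\mu)$ for almost every $\mu$. The thermal susceptibility has the same limit almost everywhere, because its Matsubara series is a Riemann sum for the first integral in (\ref{K}).

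From (\ref{ward}) and $\sum_jG_{ij}^2=-G_{ii}'$ we obtain
\begin{equation}\label{sums}
|K_j'|=\frac{|G_{ij}|^2}{\pi},\qquad
\sum_j|K_j'(z)|=\frac{\rho_i(z)}{y},\qquad
\sum_j\chi_{ij}(\mu,\eta)=\rho_i(\mu+\I\eta).
\end{equation}
The last relation is the usual sum rule \cite{rm}.

We define the \emph{envelope} of the oscillations as the modulus of the analytic signal:
\[
A_{ij}(\mu)=|K_j(\mu+\I0)|\ \ge\ |\chi_{ij}(\mu)| .
\]
A half-infinite chain with sites $n=0,1,\dots$ shows that this is the usual notion. There $G_{0n}=w^{n+1}$, where $z=w+1/w$ and $|w|<1$. Eq.~(\ref{K}) gives
\[
K_n=\frac{\I}{\pi}\Big(\frac{w^{2n+1}}{2n+1}-\frac{w^{2n+3}}{2n+3}\Big).
\]
At $\mu=2\cos k$ with $0<k<\pi$, the LDOS is $\rho_0=\sin k/\pi$, and
\begin{equation}\label{chain}
\chi_{0n}=-\frac{\rho_0}{n}\cos\big((2n+2)k\big)+O(n^{-2}),\qquad
A_{0n}=\frac{\rho_0}{n}+O(n^{-2}).
\end{equation}

\medskip
We can now state the decay law. A $1/r^d$ envelope is one whose sum over $B_R$ grows logarithmically, so the natural quantities are
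\[
\Phi_R(z)=\sum_{j\in B_R}|K_j(z)|,\qquad \Phi_R(\mu)=\sum_{j\in B_R}A_{ij}(\mu).
\]

\begin{theorem}\label{main}
For every site $i$ and almost every Fermi energy $\mu$,
\begin{equation}\label{upper}
\limsup_{R\to\infty}\frac{\Phi_R(\mu)}{\log R}\le d\,\rho_i(\mu)
\end{equation}
and
\begin{equation}\label{lower}
\limsup_{R\to\infty}\frac{\Phi_R(\mu)}{\sqrt{2\log R}}\ge\rho_i(\mu).
\end{equation}
\end{theorem}

\begin{proof}[Proof of (\ref{upper})]
Put $t_n=n^42^{nd}$. By (\ref{weak}), the set where $Q_{2^n}>t_n$ has measure at most $C_1/n^2$. By the Borel-Cantelli lemma, almost every $\mu$ satisfies $Q_{2^n}(\mu)\le t_n$ for all large $n$.

Let $2^{n-1}<R\le2^n$. In (\ref{K}) use this bound for $s<1/t_n$, and use (\ref{ward}) for $s>1/t_n$. Then
\[
\Phi_R(\mu)\le\frac1\pi+\int_{1/t_n}^\infty\rho_i(\mu+\I s)\,\frac{ds}{s}
=(\rho_i(\mu)+o(1))\log t_n .
\]
Since $\log t_n=(d+o(1))\log R$, the claim follows.
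\end{proof}

For the lower bound we must control the cancellations in (\ref{K}). By (\ref{sums}), the vector $(K_j)$ moves with speed $\rho_i/y$ in $\ell^1$, so it covers a distance of order $\rho_i$ in each octave of $y$. We show that these displacements add up at least as fast as those of a random walk. The mechanism is the complex convexity of $\ell^1$, which is known from Banach space theory \cite{cc}. Square-root logarithmic growth is also familiar from Makarov's work on scalar Bloch functions \cite{mak}. The work here is to carry the growth down to the real axis, at almost every energy.

Call $\mu_0$ a Lebesgue point of $\nu$ if the measure $|\nu-\rho_i(\mu_0)\,dx|$ gives mass $o(h)$ to $[\mu_0-h,\mu_0+h]$ as $h\to0$. Almost every energy is such a point. Let $\omega_y$ denote the Cauchy distribution with center $\mu_0$ and width $y$.

\begin{lemma}\label{brown}
Let $\mu_0$ be a Lebesgue point of $\nu$, let $\rho_*=\rho_i(\mu_0)$, and let $0<a<\rho_*$. There is $c>0$ such that, for all sufficiently small $y_0$,
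\[
\liminf_{R\to\infty}\ \omega_{y_0}\big\{\mu:\ \Phi_R(\mu)\ge a\sqrt{2\log R}\big\}\ge c .
\]
\end{lemma}

\begin{proof}
Fix $a<a_1<a_2<a_3<\rho_*$ and write $\ell=\log R$. Run a planar Brownian motion $Z_t$ from $z_0=\mu_0+\I y_0$ until it reaches the real axis, and let $Y_t=\mathrm{Im}\,Z_t$. All limits $R\to\infty$ are taken at fixed $y_0$.

Let $\zeta$ be the first time that $\rho_i(Z_t)$ leaves $(a_3,2\rho_*)$, with $\zeta=\infty$ if it never does. The function $u=\Po[\,|\nu-\rho_*dx|\,]$ is nonnegative and harmonic, and it dominates $|\rho_i-\rho_*|$. The maximal inequality for the supermartingale $u(Z_t)$ gives
\[
\Pr(\zeta<\infty)\le\varepsilon:=\frac{u(z_0)}{\rho_*-a_3}.
\]
The number $\varepsilon$ does not depend on $R$. It tends to zero with $y_0$, because $\mu_0$ is a Lebesgue point.

Let $\Theta_t=\int_0^tY_s^{-2}ds$. By It\^o's formula, $\log Y$ is a Brownian motion with drift $-1/2$ in the clock $\Theta$. The value of $\Theta$ at the first visit to a height $h<y_0$ therefore has mean $2\log(y_0/h)$ and variance $8\log(y_0/h)$. Let $S_1$ and $S_2$ be the first visits to the heights $\ell/R$ and $R^{-d-1}$. Then
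\begin{equation}\label{clock}
\Theta_{S_1}/\ell\to2,\qquad \Theta_{S_2}/\ell\to2d+2\qquad\text{in probability.}
\end{equation}

\emph{Step 1: $\Phi_R$ becomes large.} Put $D=\sum_{j\in B_R}|K_j'|$. For $\delta>0$ let $f_j=(|K_j|^2+\delta)^{1/2}$ and $f=\sum_{j\in B_R}f_j$. Since $K_j$ is analytic,
\[
\Delta f_j=|K_j'|^2\,\frac{|K_j|^2+2\delta}{f_j^3}\ge\frac{|K_j'|^2}{f_j}.
\]
The Cauchy-Schwarz inequality then gives
\begin{equation}\label{convex}
\tfrac12\Delta(f^2)\ge f\,\Delta f\ge\Big(\sum_{j\in B_R} f_j\Big)\Big(\sum_{j\in B_R}\frac{|K_j'|^2}{f_j}\Big)\ge D^2 .
\end{equation}

Let $\tau$ be the first time that $\Phi_R(Z_t)$ reaches $L=a_2\sqrt{2\ell}$. For large $R$ the process starts below this level, since $\Phi_R(z_0)\le1/\pi y_0$ by (\ref{ward}) and (\ref{K}). Up to time $\tau$ we have $f\le L+|B_R|\sqrt\delta$. Apply It\^o's formula to $f^2$, use (\ref{convex}), and let $\delta\to0$. This gives
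\[
\E\int_0^{\tau\wedge S_1}D(Z_t)^2\,dt\le L^2=2a_2^2\,\ell .
\]

Before time $S_1$, Eqs.~(\ref{tail}) and (\ref{sums}) give $D\ge(1-b^2/\ell^2)\rho_i/Y$. On the event $\{\tau>S_1,\ \zeta=\infty\}$ the integral is therefore at least $(1-b^2/\ell^2)^2a_3^2\,\Theta_{S_1}$. By (\ref{clock}) and Markov's inequality, this event has probability at most $a_2^2/a_3^2+o(1)$. Hence the event $\mathcal E=\{\tau\le S_1,\ \tau<\zeta\}$ satisfies
\[
\Pr(\mathcal E)\ge p-\varepsilon-o(1),\qquad p=1-a_2^2/a_3^2>0 .
\]

\emph{Step 2: it stays large.} The event $\mathcal E$ is determined at time $\tau$. On it, choose numbers $\theta_j$ of modulus one with $\theta_jK_j(Z_\tau)=|K_j(Z_\tau)|$. For $t\ge\tau$ put
\[
M_t=\mathrm{Re}\sum_{j\in B_R}\theta_jK_j(Z_t).
\]
Conditionally on the path up to $\tau$, this is a local martingale with $M_\tau=L$ and $M_t\le\Phi_R(Z_t)$. Before time $\zeta$ its quadratic variation grows at a rate at most $D^2\le4\rho_*^2/Y^2$.

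Let $S$ be the earliest of $S_2$, $\zeta$, and the time at which $\Theta_t-\Theta_\tau$ reaches $(2d+3)\ell$. Then $M_S$ has conditional mean $L$ and conditional variance at most $4(2d+3)\rho_*^2\ell$. By the one-sided Chebyshev inequality, $M_S>a_1\sqrt{2\ell}$ with conditional probability at least
\[
q=\frac{(a_2-a_1)^2}{(a_2-a_1)^2+2(2d+3)\rho_*^2}.
\]
By (\ref{clock}), the probability that $\mathcal E$ occurs and $S\ne S_2$ is at most $\varepsilon+o(1)$. For small $y_0$ it follows that
\begin{equation}\label{high}
\liminf_{R\to\infty}\Pr\big(\Phi_R(Z_{S_2})>a_1\sqrt{2\ell}\big)\ge q(p-\varepsilon)-\varepsilon\ge pq/2 .
\end{equation}

\emph{Step 3: descent to the real axis.} Put $h=R^{-d-1}$ and write $Z_{S_2}=\xi+\I h$. The law of $\xi$ is $\omega_{y_0-h}$, which tends to $\omega_{y_0}$ in total variation. By (\ref{weak}), $Q_R(x)\le1/h$ outside a set of measure $C_1R^{-1/2}$, and the $\omega_{y_0}$-measure of that set tends to zero. For $x$ outside it,
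\[
|\Phi_R(x)-\Phi_R(x+\I h)|\le\int_0^hD(x+\I y)\,dy\le\frac1\pi .
\]
Since $a<a_1$, Eq.~(\ref{high}) proves the lemma with $c=pq/2$.
\end{proof}

\begin{proof}[Proof of (\ref{lower})]
Suppose that (\ref{lower}) fails on a set of positive measure. Then for some rational $a>0$ and some integer $R_0$, the set
\[
F=\{\mu:\ \rho_i(\mu)>a,\ \ \Phi_R(\mu)<a\sqrt{2\log R}\ \text{ for all }R\ge R_0\}
\]
has positive measure. Choose $\mu_0\in F$ which is both a density point of $F$ and a Lebesgue point of $\nu$. Then $\omega_{y_0}(F)\to1$ as $y_0\to0$. But Lemma \ref{brown} gives $\omega_{y_0}(F)\le1-c$ for all small $y_0$, a contradiction.
\end{proof}

Theorem \ref{main} fixes the exponent. At almost every $\mu$ with $\rho_i(\mu)>0$, the series
\[
\sum_j\frac{A_{ij}(\mu)}{\log^s(2+r_{ij})}
\]
converges for $s>1$ and diverges for $s\le1/2$. Convergence follows by applying (\ref{upper}) to the radii $2^{2^n}$. Convergence at $s=1/2$ would give $\Phi_R=o(\sqrt{\log R})$, contrary to (\ref{lower}). In particular $\sum_{j\ne i}A_{ij}\,r_{ij}^{-s}$ converges if and only if $s>0$. This is the sense in which the decay exponent equals $d$.

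The theorem also bounds the amplitude. The octagonal tiling has $n_0=(1+\sqrt2)/2$ sites per unit area \cite{bg}, so the sum of $r_{ij}^{-2}$ over $B_R\setminus\{i\}$ is asymptotic to $2\pi n_0\log R$. Average over $B_R\setminus\{i\}$ with the weights $r_{ij}^{-2}$, which count each octave of distance equally. Then (\ref{upper}) reads
\begin{equation}\label{amp}
\limsup_{R\to\infty}\big\langle r_{ij}^2A_{ij}(\mu)\big\rangle_R\le\frac{2\rho_i(\mu)}{\pi(1+\sqrt2)} .
\end{equation}
An inverse-square tail with nonzero amplitude, on a set of Fermi energies of positive measure, therefore forces absolutely continuous spectrum. This makes precise the link with metallic behavior proposed in \cite{jag}.

The constant in (\ref{upper}) cannot be lowered within our class of Hamiltonians. To see this for $d=2$, lay the chain of Eq.~(\ref{chain}) along the square spiral in $\mathbb Z^2$. Then $\Phi_R=2\rho_0\log R+O(1)$.

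A pseudogap makes the decay faster. If $\rho_i(\mu+\I y)=O(y^\gamma)$ as $y\to0$, with $0<\gamma\le1$, then (\ref{ward}) and (\ref{tail}) give
\[
\sum_{j\notin B_R}A_{ij}(\mu)\le\int_0^\infty\min\Big(1,\frac{b^2}{R^2y^2}\Big)\rho_i(\mu+\I y)\,\frac{dy}{y}=O(R^{-\gamma}).
\]

The theorem applies equally to each sample of a disordered metal. A recent preprint \cite{oa} establishes absolutely continuous spectrum for the Anderson model with weak uniform disorder in $d\ge3$. Granting that result, the exponent there is exactly $d$ in almost every sample, for a set of Fermi energies of positive measure, as predicted in \cite{dis}.

\medskip
The lower bound (\ref{lower}) concerns the envelope, and it is empty if the LDOS is singular. The next result concerns $\chi_{ij}$ itself and covers singular continuous spectrum, at the price of an average over the Fermi energy. It is an analogue, for static response, of the RAGE theorem on the escape of wave packets. Write $\nu_c=\nu-\nu_{pp}$.

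\begin{theorem}\label{mean}
If $W$ is an open interval with $\nu_c(W)>0$, then
\[
\sum_j\int_W|\chi_{ij}(\mu)|\,d\mu=\infty .
\]
\end{theorem}

\begin{proof}
Choose a compact interval $W_0\subset W$ with $\nu_c(W_0)>0$. Choose a smooth function $0\le\varphi\le1$, compactly supported in $W$ and equal to one near $W_0$. Let $z=x+\I y$ with $x\in W_0$ and $0<y\le1$. Using (\ref{split}), write
\[
\sigma_j=\varphi\chi_{ij}\,dE+\varphi\kappa_j+(1-\varphi)\sigma_j .
\]
Differentiating (\ref{K}) then gives
\begin{equation}\label{three}
y|K_j'(z)|\le J_j(z)+\Po[\kappa_j](z)+y\,e_j(z),
\end{equation}
where
\[
J_j(z)=\frac y\pi\Big|\int\frac{\varphi(E)\chi_{ij}(E)\,dE}{(z-E)^2}\Big|,\qquad
e_j(z)=\frac1\pi\Big|\int\frac{1-\varphi(E)}{(z-E)^2}\,\sigma_j(dE)\Big| .
\]

We claim that $\sum_je_j(z)\le C$, uniformly in such $z$. By the definition of $\sigma_j$,
\[
\int e^{\I tE}\sigma_j(dE)=\int_0^1\langle j|e^{\I stH}|i\rangle\,\langle j|e^{\I(1-s)tH}|i\rangle\,ds .
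\]
By the Cauchy-Schwarz inequality, the moduli of these numbers sum over $j$ to at most one. Hence $\sum_j|\int g\,d\sigma_j|\le\int|\hat g|$ whenever $g(E)=\int\hat g(t)e^{\I tE}dt$. Take for $g$ the function $(1-\varphi(E))(z-E)^{-2}$ times a fixed smooth cutoff equal to one on $[-\|H\|,\|H\|]$. These functions have a common compact support and are bounded in $C^2$, uniformly in $z$. So $\int|\hat g|$ is bounded, and the claim follows.

Now sum (\ref{three}) over $j$, using (\ref{sums}) and $\sum_j\kappa_j=\nu_{pp}$. We obtain
\[
\Po[\nu_c](z)\le\sum_jJ_j(z)+Cy .
\]
Integrate over $x\in W_0$ and let $y\to0$. The left side tends to $\nu_c(W_0)>0$. On the right,
\[
I_j(y):=\int_{\mathbb R}J_j(x+\I y)\,dx\le\|\varphi\chi_{ij}\|_1\le\int_W|\chi_{ij}|\,d\mu .
\]

Each $I_j(y)$ tends to zero. Indeed, replace $\varphi\chi_{ij}$ by a smooth function of compact support. The integral in $J_j$ is then bounded uniformly in $z$ and is $O(|z|^{-2})$ at infinity, so $I_j(y)=O(y)$. The general case follows by approximation in $L^1$.

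If the series in the theorem converged, dominated convergence would give $\sum_jI_j(y)\to0$. This contradicts $\nu_c(W_0)>0$.
\end{proof}

The same proof gives the full logarithm when transport follows a power law. Put
\[
p_y(j)=\frac y\pi\int_{W_0}|G_{ij}(x+\I y)|^2dx .
\]
This is the contribution of the energies in $W_0$ to the probability of finding at $j$ an electron released at $i$, averaged over a time $1/2y$. Suppose that for some $\beta>0$ and all small $y$, the shell $c_1y^{-\beta}\le r_{ij}\le c_2y^{-\beta}$ carries $p_y$-weight at least $c_3>0$.

Choose a geometric sequence $y_k\to0$ for which these shells are disjoint. Apply (\ref{three}) with $y=y_k$ on the $k$th shell, and integrate over $W_0$. The terms $\kappa_j$ contribute at most $1$ in total, and the terms $e_j$ at most $C\sum_ky_k$. The number of shells inside $B_R$ grows like $\log R$, so
\[
\sum_{j\in B_R}\int_W|\chi_{ij}|\,d\mu\ge c\log R-C'
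\]
with $c>0$. Anomalous diffusion therefore does not steepen the energy-averaged law, in agreement with an argument of Akkermans reported in \cite{rm}.

\medskip
We finally add an onsite repulsion $U$ on the octagonal tiling. As in \cite{jag}, we use the random phase approximation $\chi_{RPA}=\chi(1-U\chi)^{-1}$. Let $\lambda(\mu,\eta)$ be the norm of the matrix $\chi_{jk}(\mu,\eta)$, computed on any one octagonal tiling.

This matrix is positive. Indeed, $\sum_{j,k}v_jv_k\chi_{jk}$ is an integral of a positive kernel against the positive measure $\mathrm{Tr}\,[V\Pi(dE)V\Pi(dE')]$, where $V=\mathrm{diag}(v_j)$. So the instability occurs at $U=1/\lambda$. We remove the broadening in the way most favorable to a nonzero threshold:
\[
U_c(\mu)=\limsup_{\eta\to0}\frac1{\lambda(\mu,\eta)} .
\]

Consider the family of octagonal tilings with a marked site $i$, with the probability measure given by the frequencies of patches. From now on $\Pr$ and $\E$ refer to this measure. Patch frequencies exist uniformly \cite{bg}. So if a function of the site is uniformly approximable by functions of finite patches, its average over large discs tends to its expectation. This applies to $\rho_i(z)$, since $(z-H)^{-1}$ is a norm limit of polynomials in $H$.

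The density of states is $\bar\nu=\E\nu$. We write $\bar\rho$ for the density of its absolutely continuous part. ``Almost every filling'' means $\bar\nu$-almost every $\mu$.

\begin{theorem}\label{stoner}
At almost every filling of the octagonal tiling, either $U_c(\mu)=0$, or $0<\bar\rho(\mu)<\infty$ and
\[
\Pr\big(\rho_i(\mu)>0\text{ and (\ref{upper}), (\ref{lower}) hold at }\mu\big)\ge\big(U_c(\mu)\,\bar\rho(\mu)\big)^2>0 .
\]
In the second case the decay exponent is exactly two on at least this fraction of the sites.
\end{theorem}

\begin{proof}
Fix $\eta>0$. By (\ref{tail}), (\ref{K}) and $\rho_j(z)\le1/\pi y$, every site $j$ satisfies
\[
\sum_{k:\,r_{jk}>R}|\chi_{jk}(\mu,\eta)|\le\frac{b^2}{3\pi R^2\eta^3}.
\]
Apply $\chi(\mu,\eta)$ to the indicator function of a large disc. At a site $j$ of the disc farther than $R$ from its edge, the sum rule in (\ref{sums}) shows that the result is $\rho_j(\mu+\I\eta)+O(R^{-2})$. Compare norms, let the disc grow, and then let $R\to\infty$. This gives
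\begin{equation}\label{second}
\lambda(\mu,\eta)^2\ge\E\,\rho_i(\mu+\I\eta)^2 .
\end{equation}
In particular $\lambda\ge\Po[\bar\nu](\mu+\I\eta)$. By the theorem of de la Vall\'ee Poussin, the right side diverges as $\eta\to0$ at almost every point of the singular part of $\bar\nu$. There $U_c=0$.

At almost every point of the absolutely continuous part, $\E\rho_i(\mu+\I\eta)$ tends to $\bar\rho(\mu)\in(0,\infty)$. By Fubini's theorem we may also assume that, with probability one, $\rho_i(\mu+\I\eta)\to\rho_i(\mu)$ and both bounds of Theorem \ref{main} hold at $\mu$.

Suppose that $U_c(\mu)>0$, and choose $\eta_n\to0$ with $\lambda(\mu,\eta_n)\to1/U_c(\mu)$. By (\ref{second}) the variables $\rho_i(\mu+\I\eta_n)$ are bounded in $L^2$, hence uniformly integrable. Therefore $\E\rho_i(\mu)=\bar\rho(\mu)$. Fatou's lemma gives $\E\rho_i(\mu)^2\le U_c^{-2}$. The Cauchy-Schwarz inequality now yields $\bar\rho(\mu)^2\le U_c^{-2}\Pr(\rho_i(\mu)>0)$.
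\end{proof}

That inhomogeneous wavefunctions favor local moments is an old idea in the theory of disordered metals \cite{msb}, and (\ref{second}) is a quantitative form of it. At the band center the confined states \cite{conf} give $\bar\nu$ an atom, so $U_c(0)=0$. This agrees with the weak-coupling magnetism found there by Koga \cite{conf}. The nonzero value reported in \cite{jag} cannot persist at exact half filling on the infinite tiling.

\medskip
In summary, the inverse-square law is an upper bound on the octagonal tiling at almost every Fermi energy, with an amplitude controlled by the LDOS through (\ref{amp}). Its exponent is exact at almost every energy where that LDOS is positive. Continuous spectrum of any kind prevents a summable decay of the energy-averaged coupling. Two of the numerical findings of \cite{jag} are also linked, since at almost every filling a nonzero Stoner threshold implies the Ruderman-Kittel exponent. It remains open which alternative of Theorem \ref{stoner} the tiling realizes away from the band center. We also do not know whether, on the tiling, the square root in (\ref{lower}) can be removed or the envelope replaced by $|\chi_{ij}|$ at a fixed energy.

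\begin{thebibliography}{99}
\bibitem{jag} A. Jagannathan, J. Phys. I (France) {\bf 4}, 133 (1994); arXiv:cond-mat/9307038.
\bibitem{rm} S. Roche and D. Mayou, Phys. Rev. B {\bf 60}, 322 (1999); arXiv:cond-mat/9902035.
\bibitem{tc} S. Thiem and J. T. Chalker, arXiv:1407.5868 and arXiv:1509.06247.
\bibitem{aba} R. N. Ara\'ujo, C. C. Bellinati and E. C. Andrade, arXiv:2312.10192.
\bibitem{dis} A. Yu. Zyuzin and B. Z. Spivak, JETP Lett. {\bf 43}, 234 (1986); L. N. Bulaevskii and S. V. Panyukov, JETP Lett. {\bf 43}, 240 (1986); A. Jagannathan, E. Abrahams and M. J. Stephen, Phys. Rev. B {\bf 37}, 436 (1988).
\bibitem{loc} H. Chen and C. Ortner, Multiscale Model. Simul. {\bf 14}, 232 (2016); C. Ortner, J. Thomas and H. Chen, ESAIM Math. Model. Numer. Anal. {\bf 54}, 2295 (2020).
\bibitem{gua} I. Guarneri, Europhys. Lett. {\bf 10}, 95 (1989).
\bibitem{gar} J. B. Garnett, {\em Bounded Analytic Functions} (Academic Press, 1981), Chapters I and III.
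\bibitem{kop} L. S. Koplienko, Siberian Math. J. {\bf 25}, 735 (1984).
\bibitem{cc} J. Bourgain, Trans. Amer. Math. Soc. {\bf 278}, 689 (1983); W. J. Davis, D. J. H. Garling and N. Tomczak-Jaegermann, J. Funct. Anal. {\bf 55}, 110 (1984).
\bibitem{mak} N. G. Makarov, Proc. London Math. Soc. {\bf 51}, 369 (1985).
\bibitem{bg} M. Baake and U. Grimm, {\em Aperiodic Order}, Vol.~1 (Cambridge University Press, 2013).
\bibitem{oa} OpenAI, {\em Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three}, preprint (2026), github.com/openai/math.
\bibitem{msb} M. Milovanovi\'c, S. Sachdev and R. N. Bhatt, Phys. Rev. Lett. {\bf 63}, 82 (1989).
\bibitem{conf} A. Koga, Phys. Rev. B {\bf 102}, 115125 (2020), arXiv:2005.03919; M. \"O. Oktel, Phys. Rev. B {\bf 104}, 014204 (2021).
\end{thebibliography}
\end{document}
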